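\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scB}{\mathcal{B}}
\newcommand{\scI}{\mathcal{I}}
\newcommand{\scM}{\mathcal{M}}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\dirA}{\mathcal{A}^\to}
\newcommand{\dirG}{\Gamma^\to}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Fuk}{\operatorname{\mathfrak{Fuk}}}

\title{Lefschetz fibrations from dimer models\\ without consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

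\begin{document}
\maketitle

\begin{abstract}
Futaki and Ueda showed that the directed quiver with relations given by
a consistent dimer model and an internal perfect matching has the same
derived category as the Fukaya category of an exact Lefschetz fibration.
We give a short proof which uses no theory of dimer models beyond the
definitions. It needs only that the quiver has no oriented cycle,
so the result extends to inconsistent dimer models.
\end{abstract}

\section{Introduction}

A dimer model $G$ is a bipartite graph which cuts the torus into discs.
Its dual graph is a quiver $Q$ with natural relations. This construction
comes from gauge theory \cite{HK}, and its connection with mirror symmetry
goes back to \cite{FHKV}. Deleting the arrows dual to a perfect matching
$D$ leaves a subquiver $Q_D$. When $Q_D$ has no oriented cycle, we write
$\dirG$ for $Q_D$ with the induced relations.
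The following is known for consistent dimer models:
\begin{itemize}
\item
The path algebra of $Q$ modulo its relations is Calabi--Yau of dimension
three \cite{MR, Dav, Bro}.
\item
The quiver $Q_D$ has no oriented cycle exactly when $D$ is internal.
In this case the Calabi--Yau property implies that $\bC\dirG$ has global
dimension two \cite{AIR, Nak}.
\item
Every two-dimensional toric Fano stack is derived-equivalent to an algebra
of the form $\bC\dirG$ \cite{IU-EC}.
\end{itemize}

The purpose of this paper is to give an elementary proof of the following:

\begin{theorem} \label{th:main}
Let $G$ be any dimer model and $D$ a perfect matching such that $Q_D$ has
no oriented cycle. Then some exact Lefschetz fibration
$p : \scS \to \bC$ satisfies
$$
 D^b \Fuk p \cong D^b \module \bC\dirG .
$$
\end{theorem}

For consistent $G$ this is the main theorem of Futaki and Ueda
\cite[Theorem 1.1]{FU}, where $\dirG$ is defined for internal $D$;
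see Remark \ref{rm:internal}. As they observed, together with \cite{IU-EC}
it gives a form of homological mirror symmetry for two-dimensional toric
Fano stacks.

We use the fiber and the vanishing cycles of \cite{FHKV, FU}, and we pass
through the same directed $A_\infty$-category $\dirA$ as \cite{FU}.
The proof in \cite{FU} appeals to consistency at two points, and we replace
both steps.
\begin{itemize}
\item
There, $\dirA$ is identified with the Ext-algebra of the simple
$\bC\dirG$-modules by homological perturbation theory; see also \cite{CQ}.
This requires control of the higher syzygies of $\bC\dirG$, such as the
Calabi--Yau theorem provides. We observe instead that the white terms of
the relations of $\dirG$ have no arrow in common, and that they are the
leading terms for a filtration by area. It follows directly that the
simple $\dirA$-modules form a tilting object.
\item
There, the signs of the polygons are found by induction, using a theorem
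from \cite{IU-McKay} on building up consistent dimer models. We observe that
only the product of all the signs matters, and Euler's formula computes it.
\end{itemize}
Exactness and gradings are obtained by prescribing values along the
vanishing cycles, so no curve has to be moved. The only results we quote are
the general formalism of $A_\infty$-modules and Seidel's foundations for
Lefschetz fibrations and for Fukaya categories of surfaces.

Several ideas used here have earlier sources. That non-overlapping leading
monomials leave no higher syzygies is due to Anick \cite{Ani}; see also
\cite{DK}. Pushing paths to one side across the faces of $Q$ is a familiar
device, used for instance in \cite{BS}. The passage to simple modules is the
usual Koszul duality, and \cite{FU} sketches a version of it, suggested by
Keller, for the Calabi--Yau category. Cho, Hong and Lau
\cite[Section 10]{CHL} count the same polygons, with spin structures chosen
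to produce the desired signs. For vanishing cycles the spin structures are
prescribed, and our parity argument resembles the one for Kasteleyn
orientations \cite{Kas}.

Section \ref{sc:dimer} fixes notation and defines $\dirA$.
Section \ref{sc:derived} computes the derived category of $\dirA$.
Section \ref{sc:lefschetz} realizes $\dirA$ as a Fukaya category, which
completes the proof of Theorem \ref{th:main}.

\section{A directed $A_\infty$-category from a dimer model}
\label{sc:dimer}

Our notation for dimer models is as follows:
\begin{itemize}
\item
A \emph{dimer model} $G = (B, W, E)$ is a finite graph on $T = \bR^2/\bZ^2$
whose faces are open discs and each of whose edges joins a black node
$b \in B$ to a white node $w \in W$. In particular $G$ is connected.
\item
The quiver $Q$ is the dual graph. Its vertex set $V$ is the set of faces of
$G$. Each $e \in E$ is regarded as an arrow from $s(e)$ to $t(e)$ with the
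white node on its right. The arrows at a node $n$ form a cycle $c(n)$, which
is clockwise if $n$ is white and counterclockwise if $n$ is black.
\item
The ideal $\scI \subset \bC Q$ of relations has one generator for each edge
$e$. If $w$ and $b$ are the ends of $e$, and $c(w) = r e$ and $c(b) = r' e$,
then this generator is $r - r'$.
\item
A \emph{perfect matching} is a set $D \subset E$ containing exactly one edge
$d(n)$ at each node $n$. Its existence implies $|B| = |W|$.
The quiver $Q_D$ has vertex set $V$ and arrow set $E \setminus D$.
\end{itemize}
Paths are written from left to right, and modules are right modules.
The other convention gives the same theorem, since exchanging the two colors
reverses all arrows.

From now on $Q_D$ has no oriented cycle, and
$\bC\dirG = \bC Q_D/(\scI \cap \bC Q_D)$. Fix a total order on $V$ with
$s(a) < t(a)$ for all $a \notin D$. For each node $n$, define a path $q_n$
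in $Q_D$ by
$$
 c(n) = q_n \, d(n).
$$
If $d \in D$ has ends $w(d)$ and $b(d)$, then $q_{w(d)}$ and $q_{b(d)}$ both
run from $t(d)$ to $s(d)$. If one of them had length zero, then so would the
other by acyclicity, and $G$ would be a single edge, which does not cut $T$
into discs. Hence every $q_n$ has positive length, and $t(d) < s(d)$ for all
$d \in D$.

Grade $\bC Q$ by the number of arrows from $D$, so that $\bC Q_D$ is the part
of degree zero. The generator of $\scI$ attached to $e$ is homogeneous, of
degree zero if $e \in D$ and of degree one otherwise. Therefore
\begin{equation} \label{eq:relations}
 \bC\dirG = \bC Q_D \big/ \big( q_{w(d)} - q_{b(d)} \mid d \in D \big).
\end{equation}

\begin{remark} \label{rm:internal}
The hypotheses of \cite{FU} imply ours. There $G$ is consistent, which
includes the condition that every edge lies in a perfect matching. Moreover
$D$ is \emph{internal}: some moduli space $\scM_\theta$ of stable
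representations of dimension vector $(1, \dots, 1)$ has a compact toric
divisor at whose general point exactly the arrows in $D$ vanish.
An oriented cycle in $Q_D$ would define a nonzero regular function on this
divisor. Take a perfect matching meeting the cycle and multiply its arrows
by $\lambda \in \bC^\times$. This preserves the relations, stability and the
divisor, and multiplies the function by a positive power of $\lambda$.
So the function would be unbounded, contradicting compactness.
\end{remark}

For $A_\infty$-categories we use the sign conventions of \cite{Sei08},
in which signs are governed by the shifted degrees $\deg x - 1$.

\begin{definition} \label{df:A}
The strictly unital $A_\infty$-category $\dirA$ has object set $V$.
Its morphism spaces have as a basis the identities together with
$$
 x_a \in \hom^1(s(a), t(a)) \quad (a \notin D), \qquad
 x_d \in \hom^2(t(d), s(d)) \quad (d \in D).
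$$
The only nonzero operations not involving an identity are
\begin{equation} \label{eq:operations}
 \m_k(x_{a_k}, \dots, x_{a_1})
  = \sum_{n \,:\, q_n = a_1 \cdots a_k} \epsilon_n \, x_{d(n)},
\end{equation}
where $\epsilon_n = 1$ for $n \in W$ and $\epsilon_n = -1$ for $n \in B$.
\end{definition}

The $A_\infty$-relations hold because no output of \eqref{eq:operations} is
an input of \eqref{eq:operations}. Note that $\hom(u, v) = 0$ for $u > v$
and $\hom(v, v) = \bC \cdot \id_v$.

\section{The derived category} \label{sc:derived}

The algebraic half of Theorem \ref{th:main} is the following:

\begin{proposition} \label{pr:algebra}
The triangulated categories $D^b \dirA$ and $D^b \module \bC\dirG$ are
equivalent.
\end{proposition}

Let $\overline{Q}$ be obtained from $Q$ by replacing each $d \in D$ with an
arrow $\bar d$ in the opposite direction. All arrows of $\overline{Q}$
increase the order, so $\overline{Q}$ has finitely many paths. Make
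$\scB = \bC \overline{Q}$ a differential graded algebra by setting
$$
 \deg a = 0, \quad \partial a = 0 \quad (a \notin D), \qquad
 \deg \bar d = -1, \quad \partial \bar d = q_{w(d)} - q_{b(d)} \quad (d \in D).
$$
By \eqref{eq:relations}, $H^0(\scB) = \bC\dirG$.

\begin{lemma} \label{lm:acyclic}
The projection $\scB \to \bC\dirG$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Write $\partial = \partial_W - \partial_B$, where
$\partial_W \bar d = q_{w(d)}$ and $\partial_B \bar d = q_{b(d)}$.
For a path $r$ in $\overline{Q}$, let $\hat r$ be the path in $Q_D$ obtained
by substituting $q_{w(d)}$ for each $\bar d$. Fix a lift to $\bR^2$ of each
vertex, lift $\hat r$ starting from the chosen lift of its source, and let
$h(r)$ be the integral of $x \, dy$ along the lifted path.

The derivation $\partial_W$ does not change $\hat r$, so it preserves $h$.
Each term of $\partial_B r$ changes $\hat r$ by replacing a subpath
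$q_{w(d)}$ with $q_{b(d)}$. The lifts of these two subpaths have the same
endpoints, and together they bound the two faces of the lifted quiver on
either side of a lift of $d$. By Stokes' theorem, $h$ increases by the total
area of these two faces. Thus $h$ defines a finite filtration of $\scB$
whose associated graded complex is $(\scB, \partial_W)$. It suffices to show
that the latter has cohomology only in degree zero.

The complex $(\scB, \partial_W)$ is the direct sum, over the paths $\rho$ in
$Q_D$, of the subcomplexes $\scB_\rho$ spanned by the $r$ with
$\hat r = \rho$. An arrow of $Q_D$ occurs in $q_w$ for exactly one white node
$w$, and in exactly one position. Hence two distinct occurrences in $\rho$
of paths of the form $q_w$ cannot overlap. If there are $m$ such
occurrences, then
$$
 \rho = \rho_0 \, q_{w_1} \, \rho_1 \cdots q_{w_m} \, \rho_m ,
$$
and the paths $r$ with $\hat r = \rho$ are obtained by choosing, independently
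for each $i$, whether to replace $q_{w_i}$ with $\overline{d(w_i)}$.
So $\scB_\rho$ is the tensor product of the $m$ acyclic complexes
$\bC \cdot \overline{d(w_i)} \xrightarrow{\sim} \bC \cdot q_{w_i}$.
It is acyclic if $m > 0$, and lies in degree zero if $m = 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:algebra}]
We work in the differential graded category of strictly unital right
$A_\infty$-modules over $\dirA$. By the Yoneda embedding, $D^b \dirA$ is the
triangulated subcategory of its homotopy category generated by the modules
$Y_v = \hom(-, v)$; see \cite{Kel, LH} and \cite[Chapter I]{Sei08}.

Let $S_v$ be the module with value $\bC$ at $v$ and zero elsewhere.
Filtering $Y_v$ by the order on $V$ shows that it is an iterated extension of
one copy of $S_v$ and shifts of modules $S_u$ with $u < v$. By induction on
$v$, the $S_v$ generate the same triangulated category as the $Y_v$.

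By definition, an element of the morphism complex from $S_v$ to $S_u$ is a
family of linear forms on the spaces
$$
 \hom(v_{k-1}, v_k) \otimes \dots \otimes \hom(v_0, v_1),
 \qquad u = v_0 < \dots < v_k = v, \quad k \ge 0 .
$$
The basis dual to the tensors $x_{e_k} \otimes \dots \otimes x_{e_1}$ is
indexed by the paths from $u$ to $v$ in $\overline{Q}$, and such a path has
degree $\sum_i (1 - \deg x_{e_i})$. Composition is concatenation. Since only
identities act nontrivially on $S_u$ and $S_v$, the differential is the
derivation dual to \eqref{eq:operations}. The inputs of
\eqref{eq:operations} have shifted degree zero and so contribute no Koszul
signs. The differential therefore kills each $a$ and sends $\bar d$ to
$q_{w(d)} - q_{b(d)}$, up to an overall sign which we absorb into $\bar d$.
In other words, the endomorphism algebra of $\bigoplus_v S_v$ is $\scB$.

By Lemma \ref{lm:acyclic}, the full differential graded subcategory on the
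$S_v$ is quasi-equivalent to the category of indecomposable projective
$\bC\dirG$-modules $P_v$. Quasi-equivalent differential graded categories
generate equivalent triangulated categories \cite{BK}. Finally, the $P_v$
generate $D^b \module \bC\dirG$ by descending induction on $v$, because the
composition factors of $P_v$ are the simple module at $v$, once, and simple
modules at vertices $u > v$.
\end{proof}

\section{The Lefschetz fibration} \label{sc:lefschetz}

In view of Proposition \ref{pr:algebra}, it remains to prove the following:

\begin{theorem} \label{th:fukaya}
The $A_\infty$-category $\dirA$ is the Fukaya category of an exact Lefschetz
fibration.
\end{theorem}

We first state the general facts that we need. Let $(M, \theta)$ be a
Liouville surface, with a compatible complex structure and a nowhere-vanishing
vector field $X$, which defines a grading of $M$. Let $(C_v)_{v \in V}$ be an
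ordered collection of embedded circles with $\int_{C_v} \theta = 0$, meeting
transversely and without triple points. A grading of $C_v$ is a function
$\alpha_v : C_v \to \bR$ such that $e^{\pi i \alpha_v} X$ is tangent to $C_v$,
and this tangent vector orients $C_v$. Suppose that each $C_v$ is graded.
\begin{itemize}
\item
There is an exact Lefschetz fibration $p$ with fiber $M$ which has
$(C_v)_{v \in V}$ as a distinguished basis of vanishing cycles, and the
grading of $M$ extends to a relative grading of $p$
\cite[Lemma 16.9 and Section (16f)]{Sei08}. As in \cite{FU}, $\Fuk p$ is the
directed subcategory of the Fukaya category of $M$ on these cycles. Each $C_v$
carries the nontrivial spin structure, recorded by one marked point on $C_v$
away from the crossings.
\item
For $u < v$, the space $\hom(C_u, C_v)$ has basis $C_u \cap C_v$, and a point
$y$ has degree $\lceil \alpha_v(y) - \alpha_u(y) \rceil$.
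For $v_0 < \dots < v_k$, the coefficient of $y_0$ in $\m_k(y_k, \dots, y_1)$
is a signed count of orientation-preserving immersed polygons with convex
corners whose boundary, read counterclockwise, is
$$
 y_0, \ C_{v_0}, \ y_1, \ C_{v_1}, \ \dots, \ y_k, \ C_{v_k}.
$$
The sign of a polygon is the product of a factor $-1$ for each passage through
a marked point, a factor $(-1)^{\deg y_j}$ for each $1 \le j \le k$ such that
the boundary runs against the orientation of $C_{v_j}$, and a further factor
$(-1)^{\deg y_0}$ if it runs against that of $C_{v_k}$.
See \cite[Section 13]{Sei08} and \cite{Sei11}, or the summary in
\cite[Section 2]{LP}.
\end{itemize}

We now construct $M$. For a node $n$ with $c(n) = e_1 \cdots e_l$, take an
oriented polygon $\Delta_n$ with corners $e_1, \dots, e_l$ in counterclockwise
order, whatever the color of $n$. Label the side from $e_j$ to $e_{j+1}$ by the
vertex $t(e_j) = s(e_{j+1})$, with indices modulo $l$. For each edge $e$, with
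ends $w$ and $b$, take a small disc around $0 \in \bC$. Preserving
orientations, identify its first quadrant with a neighborhood of the corner
$e$ of $\Delta_w$, and its third quadrant with a neighborhood of the corner
$e$ of $\Delta_b$. Add a thin strip along the outside of every side, and let
$M$ be the resulting open oriented surface. It deformation retracts onto
$Z = \bigcup_n \Delta_n$. The complement $M \setminus Z$ consists of one open
annulus for each end of $M$, and every side of a polygon borders one of these
annuli.

In the disc at $e$, the vertical axis is labeled $s(e)$ and the horizontal
axis is labeled $t(e) \ne s(e)$. The sides labeled $v$ correspond to the
corners of the face $v$ of $G$. Following the boundary of this face, they join
up to an embedded circle $C_v$, which runs alternately along white and black
polygons. The crossings of these circles are exactly the points $e \in E$.
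Orient $C_v$ along the boundaries of the white polygons, and hence against
those of the black ones. Choose a metric which is Euclidean near the crossings,
and let $\tau_v$ be the unit tangent vector of $C_v$. In the disc at $e$,
\begin{equation} \label{eq:tangent}
 \tau_{s(e)} = -i, \qquad \tau_{t(e)} = 1 .
\end{equation}

\begin{lemma} \label{lm:exact}
There is a Liouville form $\theta$ on $M$ with $\int_{C_v} \theta = 0$ for all
$v \in V$.
\end{lemma}

\begin{proof}
Choose an area form $\omega$ such that the area of each $\Delta_n$ is its
number of sides, and $\omega = dr \wedge d\phi$ on cylindrical ends
$[0, \infty) \times S^1$ disjoint from $Z$. Since $M$ is open,
$\omega = d\theta_0$ for some $\theta_0$. Orient each side $\sigma$ as part of
the boundary of its polygon. By Stokes' theorem,
$\sigma \mapsto 1 - \int_\sigma \theta_0$ is a cellular cocycle on $Z$.
Let $\beta$ be a closed one-form representing its class in
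$H^1(Z; \bR) = H^1(M; \bR)$, and put $\theta = \theta_0 + \beta$. Then
$\int_{C_v} \theta$ is the number of white sides on $C_v$ minus the number of
black sides, which is zero.

On each end, $\theta = (r + c) \, d\phi + df$ for a constant $c$ and a function
$f$. Subtracting the differential of a cut-off of $f$, we may assume that
$\theta = (r + c) \, d\phi$ for large $r$. The Liouville vector field there is
$(r + c) \, \partial_r$, so cutting off the ends at large $r$ gives a Liouville
domain containing $Z$.
\end{proof}

\begin{lemma} \label{lm:grading}
There are gradings of $M$ and the $C_v$, inducing the above orientations, for
which a crossing $e$ has degree $1$ if $e \notin D$ and degree $2$ if
$e \in D$.
\end{lemma}

\begin{proof}
Take any smooth functions $\alpha_v : C_v \to \bR$ whose values at the
crossings are
$$
 \alpha_{s(e)}(e) = 0, \qquad
 \alpha_{t(e)}(e) =
 \begin{cases}
  1/2 & e \notin D, \\
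  -3/2 & e \in D,
 \end{cases}
$$
and put $X = e^{-\pi i \alpha_v} \tau_v$ on $C_v$. By \eqref{eq:tangent}, the
two definitions of $X$ at each crossing agree.

Travel counterclockwise around $\Delta_n$. Along a side labeled $v$, the
direction of travel is $\pm e^{\pi i \alpha_v} X$. At each corner this
direction turns by $\pi/2$. The angle $\pi \alpha$ also jumps by $\pi/2$,
except at the single corner $d(n)$, where it jumps by $\pi/2 - 2\pi$. Since
$\pi\alpha$ returns to its initial value, the direction of travel makes exactly
one turn relative to $X$. It also makes exactly one turn relative to a
trivialization of $T\Delta_n$. So $X$ extends without zeros over each
$\Delta_n$, and then over $M$, which deformation retracts onto $Z$.

If $e \notin D$, then $s(e) < t(e)$ and the degree is $\lceil 1/2 \rceil = 1$.
If $e \in D$, then $t(e) < s(e)$ and the degree is $\lceil 3/2 \rceil = 2$.
\end{proof}

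Let $p : \scS \to \bC$ be the Lefschetz fibration given by these data. Writing
$x_e$ for the crossing $e$, we see that $\Fuk p$ and $\dirA$ have the same
graded morphism spaces. The next lemma finishes the proof of Theorem
\ref{th:fukaya}, and hence of Theorem \ref{th:main}.

\begin{lemma} \label{lm:polygons}
After replacing some of the $x_e$ with $-x_e$, the operations of $\Fuk p$ are
given by \eqref{eq:operations}.
\end{lemma}

\begin{proof}
Let $\varphi : P \to M$ be an immersed polygon with convex corners and boundary
in $K = \bigcup_v C_v$. The number of preimages of a point is locally constant
on $M \setminus K$ and is zero far out on the ends, so it is zero on
$M \setminus Z$. Every point of $K$ lies in the closure of $M \setminus Z$, and
$\varphi$ is open on the interior of $P$. Hence the interior of $P$ avoids $K$
and maps into the interior of a single $\Delta_n$. This map of open discs is a
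proper local diffeomorphism, and so a diffeomorphism. Thus the only polygons
are the $\Delta_n$.

Going around $\Delta_n$, the label increases at every corner except $d(n)$.
So $\Delta_n$ contributes once, with the arrows of $q_n$ as inputs and $d(n)$
as output. This gives \eqref{eq:operations} with some signs $\epsilon'_n$ in
place of $\epsilon_n$.

Let $\Delta_n$ have $l_n$ sides and $\star_n$ marked points. Its inputs have
odd degree and its output has even degree, so the sign rule gives
$$
 \epsilon'_w = (-1)^{\star_w} \quad (w \in W), \qquad
 \epsilon'_b = (-1)^{\star_b + l_b - 1} \quad (b \in B).
$$
Each of the $|V|$ marked points lies on exactly one polygon, and
$\sum_b l_b = |E|$. Euler's formula $|B| + |W| - |E| + |V| = 0$ now yields
$$
 \prod_n \epsilon'_n = (-1)^{|V| + |E| - |B|} = (-1)^{|W|} = (-1)^{|B|}
 = \prod_n \epsilon_n .
$$
So $\epsilon'_n \ne \epsilon_n$ for an even number of nodes. Replacing $x_e$
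with $-x_e$ changes $\epsilon'_n$ exactly at the two ends of $e$. Pair up the
nodes with the wrong sign, join each pair by a path in the connected graph $G$,
and make this replacement along every path. Then $\epsilon'_n = \epsilon_n$ for
all $n$.
\end{proof}

\begin{remark}
The torus entered only in two ways: its area form becomes exact on the
universal cover, and its Euler characteristic is even. The same proof therefore
works on every closed oriented surface of positive genus.

The theorem covers inconsistent models already on the torus. Take the hexagonal
dimer model for $\mathbb{P}^2$ with an internal perfect matching $D$, and
double an edge $a \notin D$. This subdivides the arrow $a$ into $a' a''$, so
$Q_D$ remains acyclic. Let $r$ and $r'$ be the two paths of length two which
completed $a$ to the cycles around its ends. Then $r a' = r' a'$ is a relation,
while no relation applies to $r$ itself. Cancellation fails, so the new model
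is not consistent.
\end{remark}

\end{document}
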